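\documentclass[10pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{demo}[1]{%
  \trivlist
  \item[\hskip\labelsep{\bf #1.}]
}{%
  \hfill\qedsymbol
  \endtrivlist
}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\Res{\operatorname*{Res}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Comp{\mathbb{C}}
\newcommand\NN{\mathcal{N}}
\newcommand\nn{\mathfrak{n}}
\newcommand\ep{\varepsilon}

\title{An extension of the elliptic Schur Pfaffian identity\\ to arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To every generalized Cartan matrix we attach an explicit element of the
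corresponding unipotent group, all of whose flag minors are products of theta
functions.
Frobenius' determinant identity and Okada's elliptic generalization of Schur's
Pfaffian identity are special cases, of types $A$ and $D$.
For simply-laced trees we find all identities of the same shape as these two,
with the exact number of free parameters.
Type $E_7$ gives a four-parameter evaluation of Cartan's cubic form.
\end{abstract}

\section{Introduction}

Throughout, $[u]$ is an odd entire function with $[0]'=1$ which satisfies the
Riemann relation
$$
[x+y][x-y][u+v][u-v]-[x+u][x-u][y+v][y-v]+[x+v][x-v][y+u][y-u]=0 .
$$
These are the functions $e^{au^2}\sigma(u;g_2,g_3)$, where $\sigma$ is the
Weierstrass sigma function and $a,g_2,g_3\in\Comp$
\cite[Chap.~XX, Misc.~Ex.~38]{WW}.
We speak of the elliptic case when $g_2^3\ne27g_3^2$.
The other cases are the trigonometric and the rational one.

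Frobenius \cite{F} proved that
\begin{equation}
\det\left(\frac{[z+x_i+y_j]}{[z][x_i+y_j]}\right)_{1\le i,j\le n}
=\frac{\prod_{i<j}[x_j-x_i][y_j-y_i]}{\prod_{i,j}[x_i+y_j]}
\cdot\frac{[z+\sum_i x_i+\sum_j y_j]}{[z]},
\label{frobenius}
\end{equation}
and Okada \cite{O} found the Pfaffian analogue
\begin{equation}
\Pf\left(\frac{[x_j-x_i]}{[x_j+x_i]}
\prod_{l=1}^2\frac{[z_l+x_i+x_j]}{[z_l]}\right)_{1\le i,j\le 2n}
=\prod_{i<j}\frac{[x_j-x_i]}{[x_j+x_i]}
\prod_{l=1}^2\frac{[z_l+\sum_i x_i]}{[z_l]} .
\label{okada}
\end{equation}
Each identity describes a point with factorized coordinates, on a Grassmannian
in the first case and on a spinor variety in the second.
We shall construct such a point on the complete flag variety of every
Kac--Moody algebra.

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, not necessarily
symmetrizable.
Let $e_i,f_i,h_i$ be the Chevalley generators of its Kac--Moody algebra
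\cite{K}.
Let $P$ be the free abelian group on the $2|I|$ symbols $\omega_i,\alpha_i$,
with $\langle\omega_j,h_i\rangle=\delta_{ij}$ and
$\langle\alpha_j,h_i\rangle=a_{ij}$.
The Weyl group $W$ acts by $s_i\mu=\mu-\langle\mu,h_i\rangle\alpha_i$.
We write $Q$ and $Q_+$ for the subgroup and the submonoid generated by the
$\alpha_i$.
Our variables are the values of an additive map $x:P\to\Comp$.
Where a number is expected, $\mu\in P$ stands for $x(\mu)$, and we assume that
$[\mu]\ne0$ for $\mu\ne0$.

Let $\nn$ be the Lie algebra generated by the $f_i$, and let
$U=\bigoplus_{\gamma\in Q_+}U_\gamma$ be its enveloping algebra, with
$f_i\in U_{\alpha_i}$.
Let $\NN\subset\prod_\gamma U_\gamma$ be the group of exponentials of formal
sums of elements of $\nn$.
In finite type this is a maximal unipotent subgroup.
Let $v_{\omega_p}$ be a highest weight vector of the irreducible module of
highest weight $\omega_p$, and put $\bar s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$.
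If $w=s_{i_1}\cdots s_{i_L}$ is a reduced expression and $\mu=w\omega_p$, the
vector $v_\mu=\bar s_{i_1}\cdots\bar s_{i_L}v_{\omega_p}$ depends only on $\mu$
and spans its weight space.
The \emph{flag minor} $\Delta_\mu(g)$ of $g\in\NN$ is the coefficient of
$v_\mu$ in $gv_{\omega_p}$.
We put
$$
D(\mu)=\prod_{\beta}[\beta]^{\langle\mu,\beta^\vee\rangle},
\qquad
\Phi(u,v)=\frac{[u+v]}{[u][v]},
$$
where $\beta$ runs over the finitely many positive real roots with
$\langle\mu,\beta^\vee\rangle<0$.

Define $N(z)=\sum_\gamma N_\gamma(z)$, with $N_\gamma(z)\in U_\gamma$, by
$N_0=1$ and
\begin{equation}
N_\gamma(z)=\sum_{i\in I}\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}
\Res_{t=\omega_i}
\frac{\Phi(z-t,\gamma)\,N_{\gamma-k\alpha_i}(t)\,f_i^k}{(t-\omega_i)^k}\,dt
\qquad(\gamma\ne0),
\label{defN}
\end{equation}
where terms with $\gamma-k\alpha_i\notin Q_+$ are omitted.
For example, $N_{\alpha_i}=\Phi(z-\omega_i,\alpha_i)f_i$, and for $i\ne j$
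$$
N_{\alpha_i+\alpha_j}
=\Phi(z-\omega_j,\alpha_i+\alpha_j)\,\Phi(\omega_j-\omega_i,\alpha_i)\,f_if_j
+(i\leftrightarrow j).
$$
The main result of this paper evaluates all flag minors of this series.

\begin{theorem}\label{thm:main}
The series $N(z)$ belongs to $\NN$.
Let $p\in I$, let $w=s_{i_1}\cdots s_{i_L}$ be a reduced expression, and put
$\mu=w\omega_p$.
Write $w_k=s_{i_1}\cdots s_{i_k}$ and
$\omega_p-w_k^{-1}\mu=\sum_jn_{kj}\alpha_j$.
Then
\begin{equation}
\Delta_\mu(N(z))=\frac{[z-\mu]}{[z-\omega_p]}\cdot D(\mu)\cdot
\prod_{k=1}^L\prod_{j\ne i_k}
\left(\frac{[w_k(\omega_j-\omega_{i_k})]}{[w_{k-1}(\omega_j-\omega_{i_k})]}
\right)^{-a_{i_kj}\,n_{kj}} .
\label{main}
\end{equation}
\end{theorem}

Proposition~\ref{prop:unique} shows that this formula is forced by the
behaviour of $N(z)$ as a function of $z$.

For some diagrams the double product collapses, and leaves an identity of the
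same shape as (\ref{frobenius}) and (\ref{okada}).
Suppose that the Dynkin diagram is a tree with simple bonds.
We call $(A,p)$ a \emph{star of order $d$} if there is a node $o$ at distance
$d-1$ from $p$ such that
\begin{itemize}
\item every node other than $o$ has at most two neighbours, and
\item $p$ is either $o$ or a leaf.
\end{itemize}
Below, ``generic'' means outside a countable union of hypersurfaces.

\begin{theorem}\label{thm:star}
Let the Dynkin diagram be a tree with simple bonds.
\begin{itemize}
\item[(1)]
Let $(A,p)$ be a star of order $d$, and let $F(u)=\prod_{l=1}^d[z_l-u]$ with
arbitrary $z_1,\dots,z_d$.
Then for generic $x$ there is $g\in\NN$ such that
\begin{equation}
\Delta_\mu(g)=\frac{F(\mu)}{F(\omega_p)}\,D(\mu)
\qquad\text{for all }\mu\in W\omega_p .
\label{star}
\end{equation}
\item[(2)]
Conversely, suppose that we are in the elliptic case and that $p$ is not an end
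of a diagram of type $A$.
Let $F$ be a nonzero entire function for which (\ref{star}) has a solution
$g\in\NN$ for generic $x$.
Then $(A,p)$ is a star of some order $d$, and
$F(u)=e^{bu+b'}\prod_{l=1}^d[z_l-u]$ for some constants $b,b',z_1,\dots,z_d$.
\end{itemize}
\end{theorem}

The factor $e^{bu+b'}$ only rescales the generators $f_i$.
The case excluded in (2) is a projective space, whose coordinates satisfy no
relation.

The middle node of $A_{2n-1}$ has order $1$ and gives (\ref{frobenius}).
A spin node of $D_{2n}$ has order $2$ and gives (\ref{okada}); by part (2), a
third parameter $z_3$ cannot be added.
The minuscule node of $E_7$ has order $4$ and gives Theorem~\ref{thm:E7}.
For diagrams with cycles or multiple bonds Theorem~\ref{thm:main} still
applies, but we do not classify the identities of the special shape
(\ref{star}).

Rains \cite{R} gave a second proof of (\ref{okada}), which uses the drop of the
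rank to $2$ at $z_l=0$.
Condition (A2) below is a general form of this observation.
Other extensions within Pfaffians include those of \cite{IOTZ} and \cite{BB}.
Sturmfels and Velasco \cite{SV} related a Pfaffian identity of this kind to
spinor varieties.
Serganova and Skorobogatov \cite{SS} treated the minuscule varieties of types
$A_4$, $D_5$, $E_6$, $E_7$.
They showed that normalized coordinatewise products of $1$, $2$, $3$, $4$
points, respectively, of a del Pezzo torsor stay on the variety.
This is an algebraic counterpart of Theorem~\ref{thm:star}(1) in those four
cases.

The closest result on all flag minors that we know is rational.
For finite simply-laced type and $[u]=u$, the factor $D(\mu)$ is the value of
the flag minor under the morphism of Baumann, Kamnitzer and Knutson.
The factorization of this value was conjectured by Casbi \cite{C} and proved by
Casbi and Li \cite{CL}.
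Our method also draws on known ideas.
In finite type the families that we use are points of the elliptic zastava
spaces of \cite{FMP}.
The use of degree one was suggested by the parabolic construction of Friedman
and Morgan \cite{FM}.
The action of $W$ through the Gauss decomposition is familiar from Noumi and
Yamada \cite{NY}.

Section~2 contains the proof of Theorem~\ref{thm:main}, and Section~3 that of
Theorem~\ref{thm:star}.
In Section~4 we derive (\ref{frobenius}), (\ref{okada}) and the identity of
type $E_7$.

\section{Proof of Theorem~\ref{thm:main}}

The idea is to isolate a class of families that contains $N(z)$ and is stable
under simple reflections.
Until the final proof of this section we work in the elliptic case.

Let $\Lambda$ be the lattice of zeros of $[u]$.
There is an additive map $\eta:\Lambda\to\Comp$ with
$[u+\ell]=\pm e^{\eta(\ell)(u+\ell/2)}[u]$ for $\ell\in\Lambda$.
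We say that a meromorphic function $\varphi$ has \emph{index} $v$ if
$\varphi(z+\ell)=e^{\eta(\ell)v}\varphi(z)$ for all $\ell\in\Lambda$.
For $v\notin\Lambda$, the function $\Phi(z,v)$ has index $v$ and residue $1$ at
$z=0$.
If $\varphi$ has index $v\notin\Lambda$, then $\Phi(z-t,v)\varphi(t)$ is
elliptic in $t$, so the residue theorem gives
\begin{equation}
\varphi(z)=\sum_b\Res_{t=b}\Phi(z-t,v)\varphi(t)\,dt ,
\label{cauchy}
\end{equation}
where $b$ runs over the poles of $\varphi$ modulo $\Lambda$.
Conversely, let $\psi$ be a meromorphic germ at $b$.
Then $\Res_{t=b}\Phi(z-t,v)\psi(t)\,dt$ has index $v$, is holomorphic off
$b+\Lambda$, and has the same principal part as $\psi$ at $b$.

We call a meromorphic family $g(z)=\sum_\gamma g_\gamma(z)\in\NN$
\emph{admissible for $x$} if
\begin{itemize}
\item[(A1)] each $g_\gamma$ has index $x(\gamma)$;
\item[(A2)] for each $i$, all coefficients of $[z-\omega_i]\,g(z)v_{\omega_i}$
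are entire;
\item[(A3)] no $g_{\alpha_i}$ is identically zero.
\end{itemize}
By (\ref{cauchy}) we then have
$g_{\alpha_i}=c_i\,\Phi(z-\omega_i,\alpha_i)f_i$ with $c_i\ne0$.
The homomorphism $c:Q\to\Comp^\times$ with $c(\alpha_i)=c_i$ is called the
\emph{character} of $g$.

\begin{lemma}\label{lem:exist}
The series $N(z)$ is admissible, and its character is trivial.
\end{lemma}

\begin{demo}{Proof}
Put $Y_i(z)=\exp(f_i/(z-\omega_i))$.
Consider the following conditions on a series $g=\sum_\gamma g_\gamma$ with
$g_0=1$:
\begin{itemize}
\item $g_\gamma$ has index $x(\gamma)$ and no poles outside the classes
$\omega_i+\Lambda$;
\item $g(z)Y_i(z)^{-1}$ is holomorphic at $\omega_i$ for each $i$.
\end{itemize}
The second condition says that $g_\gamma$ has the same principal part at
$\omega_i$ as
$$
\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,
\frac{g_{\gamma-k\alpha_i}(z)f_i^k}{(z-\omega_i)^k}.
$$
By (\ref{cauchy}), its converse, and induction on the height of $\gamma$, the
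series $N$ is the unique solution.

The same argument gives uniqueness for series with coefficients in
$U\otimes U$, graded by total degree, with $f_i$ replaced by
$f_i\otimes1+1\otimes f_i$.
Both $N\otimes N$ and the coproduct of $N$ solve that problem.
Hence $N$ is group-like, that is, $N\in\NN$.

Finally, $Y_i(z)v_{\omega_p}$ equals $v_{\omega_p}$ for $i\ne p$, and has a
simple pole for $i=p$.
This gives (A2).
We have already seen that $N_{\alpha_i}=\Phi(z-\omega_i,\alpha_i)f_i$.
\end{demo}

For $i\in I$ let $R_i:Q\to\Comp^\times$ be the homomorphism with
$$
R_i(\alpha_i)=1,\qquad
R_i(\alpha_j)=\left(\frac{[s_i(\omega_j-\omega_i)]}{[\omega_j-\omega_i]}
\right)^{-a_{ij}}\quad(j\ne i).
$$

\begin{lemma}\label{lem:reflect}
Let $g$ be admissible for $x$ with character $c$.
Fix $i\in I$ and put $t(z)=c_i\Phi(z-\omega_i,\alpha_i)$.
Then there is a family $\tilde g$, admissible for $x\circ s_i$, such that
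\begin{equation}
\bar s_i^{-1}g(z)\,v_{\omega_p}=t(z)^{\delta_{ip}}\,\tilde g(z)\,v_{\omega_p}
\qquad(p\in I).
\label{reflect}
\end{equation}
Its character is
\begin{equation}
\tilde c(\alpha)=c(s_i\alpha)\,[\alpha_i]^{\langle\alpha,h_i\rangle}R_i(\alpha).
\label{character}
\end{equation}
Here and in the proof, brackets are evaluated with the original $x$.
\end{lemma}

\begin{demo}{Proof}
Put $y(\xi)=\exp(\xi f_i)$.
Let $\nn'\subset\nn$ be the sum of the root spaces other than $\Comp f_i$.
It is a subalgebra stable under $\Ad\bar s_i$.
The elements $g\,y(-t)$ and $y(-t)\,g$ of $\NN$ have no component of degree
$\alpha_i$, so they are exponentials of formal sums of elements of $\nn'$.
We may therefore define
$$
\tilde g=\Ad(\bar s_i^{-1})\bigl(g\,y(-t)\bigr)\cdot y(-1/t)\in\NN .
$$
We have
$\bar s_i^{-1}y(t)v_{\omega_p}=t^{\delta_{ip}}y(-1/t)v_{\omega_p}$.
Indeed, both sides are $v_{\omega_p}$ if $p\ne i$, and both are
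$tv_{\omega_i}-f_iv_{\omega_i}$ if $p=i$.
This proves (\ref{reflect}).

The map $\Ad(\bar s_i^{-1})$ sends degree $s_i\gamma$ to degree $\gamma$, and
$1/t$ has index $x(s_i\alpha_i)$.
Hence $\tilde g$ satisfies (A1) for $x\circ s_i$.
Condition (A2) follows from (\ref{reflect}), because $s_i\omega_j=\omega_j$ for
$j\ne i$ and
\begin{equation}
t(z)=\frac{c_i}{[\alpha_i]}\cdot\frac{[z-s_i\omega_i]}{[z-\omega_i]} .
\label{t}
\end{equation}
Moreover $\tilde g_{\alpha_i}=-f_i/t$, so $\tilde c_i=[\alpha_i]^2/c_i$.
This is (\ref{character}) for $\alpha=\alpha_i$.

Now let $j\ne i$ and $m=-a_{ij}$, and write $\tilde g_{\alpha_j}=\varphi f_j$.
Then $\tilde c_j$ is the residue of $\varphi$ at $\omega_j$.
By (\ref{reflect}), $\varphi$ is the coefficient of
$\bar s_if_jv_{\omega_j}=f_i^mf_jv_{\omega_j}/m!$ in $gv_{\omega_j}$.
Write $g=y(t)g'$.
Since $g'$ is the exponential of a formal sum of elements of $\nn'$, its
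components of degree $\alpha_j+k\alpha_i$ lie in $\nn'$.
Thus
$$
g'_{\alpha_j+k\alpha_i}=b_k(z)\,(\ad f_i)^kf_j\quad(0\le k\le m),
\qquad b_0=c_j\Phi(z-\omega_j,\alpha_j).
$$
As $(\ad f_i)^k(f_j)\,v_{\omega_j}=f_i^kf_jv_{\omega_j}$, we obtain
\begin{equation}
\varphi=\sum_{k=0}^m\frac{m!}{(m-k)!}\,b_k\,t^{m-k}.
\label{phi}
\end{equation}

We claim that $b_k$ is holomorphic at $\omega_j$ for $1\le k\le m$.
By (A2), the vector $g'v_{\omega_i}=y(-t)gv_{\omega_i}$ is holomorphic there.
Its component of weight $\omega_i-\alpha_j-k\alpha_i$ is
$$
b_k\,(\ad f_i)^k(f_j)\,v_{\omega_i}=-k\,b_k\,f_i^{k-1}f_jf_iv_{\omega_i}.
$$
Since $a_{ji}\ne0$, the vector $f_jf_iv_{\omega_i}$ is nonzero.
It is killed by $e_i$, and $h_i$ acts on it by $m-1$.
Hence $f_i^{k-1}f_jf_iv_{\omega_i}\ne0$, and the claim follows.

Taking residues in (\ref{phi}) now gives $\tilde c_j=c_j\,t(\omega_j)^m\ne0$.
This proves (A3), and by (\ref{t}) it is (\ref{character}) for
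$\alpha=\alpha_j$.
\end{demo}

Let $E(w)$ denote the double product in (\ref{main}), for the given node $p$
and reduced expression.
If $X$ is a function of $x$, we write $wX$ for the result of replacing $x$ by
$x\circ w$; thus $w[\nu]=[w\nu]$.
Let $i=i_1$, $w'=s_{i_2}\cdots s_{i_L}$ and $\mu'=w'\omega_p$.
Then
\begin{equation}
D(\mu)=[\alpha_i]^{-\langle\mu',h_i\rangle}\cdot s_iD(\mu'),
\qquad
E(w)=R_i(\omega_p-\mu')\cdot s_iE(w').
\label{DE}
\end{equation}
The first relation holds because $\langle\mu',h_i\rangle\ge0$ and $s_i$
permutes the positive real roots other than $\alpha_i$.
The second separates the factors with $k=1$.

\begin{prop}\label{prop:unique}
Every admissible family $g$, with character $c$, satisfies
$$
\Delta_\mu(g(z))=c(\omega_p-\mu)\,\frac{[z-\mu]}{[z-\omega_p]}\,D(\mu)\,E(w).
$$
\end{prop}

\begin{demo}{Proof}
We use induction on $L$, for all $x$ and $g$ at once.
The case $L=0$ is trivial.
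Let $L>0$ and $\delta=\delta_{ip}$.
By (\ref{reflect}) and the induction hypothesis for $\tilde g$,
$$
\Delta_\mu(g)=t^\delta\Delta_{\mu'}(\tilde g)
=t^\delta\,\tilde c(\omega_p-\mu')\,\frac{[z-\mu]}{[z-s_i\omega_p]}
\cdot s_iD(\mu')\cdot s_iE(w').
$$
By (\ref{t}) and (\ref{character}),
\begin{align*}
t^\delta&=c(\omega_p-s_i\omega_p)\,[\alpha_i]^{-\delta}\,
\frac{[z-s_i\omega_p]}{[z-\omega_p]},\\
\tilde c(\omega_p-\mu')&=c(s_i\omega_p-\mu)\,
[\alpha_i]^{\delta-\langle\mu',h_i\rangle}R_i(\omega_p-\mu').
\end{align*}
Substituting these and using (\ref{DE}) gives the assertion.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:main}}
In the elliptic case, combine Lemma~\ref{lem:exist} with
Proposition~\ref{prop:unique}.

For the other cases, recall that $\sigma(u;g_2,g_3)$ is entire in all three
arguments.
By (\ref{defN}) and induction, $N_\gamma(z)$ is holomorphic in $a,g_2,g_3,x,z$
wherever the finitely many brackets
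\begin{equation}
[z-\omega_i],\qquad[\omega_i-\omega_j]\ \ (i\ne j),\qquad
[\gamma']\ \ (0<\gamma'\le\gamma)
\label{denominators}
\end{equation}
are nonzero.
So both (\ref{main}) and the group-like property of $N$, taken degree by
degree, extend from the elliptic case by continuity.
\end{demo}

\section{Simply-laced trees}

In this section we prove Theorem~\ref{thm:star}.
For part (1) we show that, on a star, most of $E(w)$ can be absorbed into a
character of $Q$.

\begin{demo}{Proof of Theorem~\ref{thm:star}(1)}
Consider one arm of the star.
Label its nodes $1,\dots,r$, starting at the leaf and ending at $r=o$.
Put $\ep_1=\omega_1$ and $\ep_{a+1}=\ep_a-\alpha_a$ for $1\le a\le r$.
Then
$$
\langle\ep_a,h_j\rangle=\delta_{ja}-\delta_{j,a-1}
\qquad(1\le a\le r,\ j\in I).
$$
Thus $s_a$ exchanges $\ep_a$ and $\ep_{a+1}$, and the simple reflections
otherwise fix $\ep_1,\dots,\ep_r$.
The elements
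$$
\kappa_m=\omega_m-\omega_{m-1}-\ep_m\qquad(2\le m\le r)
$$
are fixed by $W$.
For $1\le l\le r$ put
$$
H_l(u)=\prod_{m=l+1}^r[u+\kappa_m],\qquad
K_l=\prod_{a=1}^lH_l(\ep_a),\qquad
\chi_l=\frac{s_lK_l}{K_l}=\frac{H_l(\ep_{l+1})}{H_l(\ep_l)}.
$$
On every arm $K_o=\chi_o=1$, so $K_j$ and $\chi_j$ are defined for all $j\in I$.
Note that $s_iK_j=K_j$ for $i\ne j$.
Let $\chi:Q\to\Comp^\times$ be the homomorphism with $\chi(\alpha_j)=\chi_j$.

We claim that
\begin{equation}
s_i\bigl(\chi(\alpha)\bigr)=\chi(s_i\alpha)\,R_i(\alpha)
\qquad(i\in I,\ \alpha\in Q).
\label{cocycle}
\end{equation}
It suffices to take $\alpha=\alpha_j$.
If $j=i$, the claim reads $s_i\chi_i=1/\chi_i$, which is clear.
If $i$ and $j$ are distinct and not adjacent, it reads $s_i\chi_j=\chi_j$, which
holds because $s_i$ commutes with $s_j$ and fixes $K_j$.
Otherwise $\{i,j\}=\{l,l+1\}$ on some arm.
Since $H_l(u)=H_{l+1}(u)[u+\kappa_{l+1}]$, we have
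\begin{align*}
\frac{s_l\chi_{l+1}}{\chi_{l+1}}
&=\frac{H_{l+1}(\ep_{l+1})}{H_{l+1}(\ep_l)}
=\chi_l\,\frac{[\ep_l+\kappa_{l+1}]}{[\ep_{l+1}+\kappa_{l+1}]},\\
\frac{s_{l+1}\chi_l}{\chi_l}
&=\frac{H_l(\ep_{l+2})}{H_l(\ep_{l+1})}
=\chi_{l+1}\,\frac{[\ep_{l+2}+\kappa_{l+1}]}{[\ep_{l+1}+\kappa_{l+1}]}.
\end{align*}
As $\omega_{l+1}-\omega_l=\ep_{l+1}+\kappa_{l+1}$, the two quotients on the
right are $R_l(\alpha_{l+1})$ and $R_{l+1}(\alpha_l)$.
This proves (\ref{cocycle}).

Next we show by induction on the length of $w$ that
$$
\chi(\omega_p-\mu)\,E(w)=\frac{wK_p}{K_p}.
$$
Let $w=s_iw'$ as in (\ref{DE}), and apply $s_i$ to the relation for $w'$.
By (\ref{cocycle}) and (\ref{DE}) this gives
$\chi(s_i\omega_p-\mu)E(w)=wK_p/s_iK_p$.
It remains to multiply by $\chi(\omega_p-s_i\omega_p)=s_iK_p/K_p$.

Now put $g=\sum_\gamma\chi(\gamma)N_\gamma(z_1)$.
This is the image of $N(z_1)$ under the automorphism $f_j\mapsto\chi_jf_j$, so
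$g\in\NN$.
Theorem~\ref{thm:main} gives
\begin{equation}
\Delta_\mu(g)=\frac{[z_1-\mu]}{[z_1-\omega_p]}\cdot\frac{wK_p}{K_p}\cdot D(\mu).
\label{gauged}
\end{equation}
If $p=o$, then $K_p=1$ and we are done.
Otherwise $p$ is the node $1$ of an arm with $r=d$, and
$wK_p=\prod_{m=2}^d[\mu+\kappa_m]$.

In this case we may use $\kappa_2,\dots,\kappa_d$ in place of
$\omega_2,\dots,\omega_d$ in the basis of $P$.
Modulo $Q$ and these $\kappa_m$, we have $\omega_m\equiv m\omega_p$ for
$1\le m\le d$.
Fix $z_1$ and the values $x(\kappa_m)$.
The arguments of the brackets (\ref{denominators}), and of those in the $\chi_j$
and in the denominator of (\ref{gauged}), remain nonconstant functions of the
other variables.
By continuity we may therefore put $x(\kappa_m)=-z_m$ and keep the other
variables generic.
Since (\ref{star}) involves only the values of $x$ on $\omega_p$ and $Q$, this
proves it.
\end{demo}

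\begin{demo}{Proof of Theorem~\ref{thm:star}(2)}
Let $J\subset I$ be a subdiagram of type $D_m$, $m\ge3$, in which $p$ is the
node of the vector representation.
(For $m=3$ this means that $p$ is the middle node of $A_3$.)
We first show that $F$ has the stated form with $d=m-2$.

Write the simple roots of $J$ as $y_1-y_2,\dots,y_{m-1}-y_m,\ y_{m-1}+y_m$, and
put $u=\omega_p-y_1$.
Then $u,y_1,\dots,y_m$ are independent variables.
The subalgebra of type $J$ generates from $v_{\omega_p}$ a copy of the vector
representation, with weights $u\pm y_a$.
Its invariant form pairs $v_{u+y_a}$ with $v_{u-y_a}$ to $(-1)^{a-1}$.
The components $g_\gamma$ with $\gamma$ supported on $J$ add up to an element
of the unipotent group of type $J$.
Hence the projection of $gv_{\omega_p}$ to this copy is isotropic.
We have
$$
D(u+y_a)^{-1}=\prod_{b<a}[y_b-y_a],\qquad
D(u-y_a)^{-1}=\prod_{b>a}[y_a-y_b]\prod_{b\ne a}[y_a+y_b].
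$$
So (\ref{star}) implies, first for generic values and then identically,
$$
\sum_{a=1}^m\frac{F(u+y_a)F(u-y_a)}{\prod_{b\ne a}[y_a+y_b][y_a-y_b]}=0 .
$$
Multiply by $\prod_{b>1}[y_1+y_b][y_1-y_b]$.
We see that $F(u+y_1)F(u-y_1)$ has the same quasi-periodicity in $y_1$ as
$[y_1]^{2d}$, where $d=m-2$.

Fix $\ell\in\Lambda$ and put $\rho(u)=F(u+\ell)/F(u)$.
The quasi-periodicity says that
$$
\frac{\rho(u+y_1)}{\rho(u-y_1-\ell)}=e^{d\,\eta(\ell)(2y_1+\ell)},
$$
so $\rho(u)e^{-d\,\eta(\ell)u}$ is constant.
By the argument principle, $F$ has as many zeros modulo $\Lambda$ as $[u]^d$.
Call them $z_1,\dots,z_d$.
The logarithmic derivative of $F(u)/\prod_l[z_l-u]$ is entire and periodic,
hence constant.
Thus $F$ has the stated form.

In particular, all such subdiagrams $J$ have the same $m$.
If $p$ has at least two neighbours, there is one with $m=3$.
A node $o\ne p$ with at least three neighbours, at distance $e$ from $p$, gives
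one with $m=e+3$.

So if $p$ is not a leaf, no other node has three neighbours, and $(A,p)$ is a
star of order $1$.
If $p$ is a leaf, then by hypothesis some node has at least three neighbours.
Let $o$ be the nearest such node, at distance $e$.
Any other would be strictly farther from $p$, so there is no other.
Hence $(A,p)$ is a star of order $e+1=m-2$.
\end{demo}

\section{Minuscule case}

When $\omega_p$ is minuscule, the flag minors are all the coordinates of
$gv_{\omega_p}$, and Theorem~\ref{thm:star} becomes an explicit polynomial
identity.
In this section we replace $z_l$ by $z_l+\omega_p$, so that (\ref{star}) reads
\begin{equation}
\Delta_\mu(g)=G(\omega_p-\mu)\,D(\mu),\qquad
G(u)=\prod_{l=1}^d\frac{[z_l+u]}{[z_l]}.
\label{minuscule}
\end{equation}

We begin with (\ref{okada}), where we may assume $n\ge2$.
Take type $D_{2n}$, with simple roots $\alpha_0=x_1+x_2$ and
$\alpha_a=x_{a+1}-x_a$.
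The node $p=0$ has order $2$.
The module is the even part of the exterior algebra on $\xi_1,\dots,\xi_{2n}$.
Here $f_0$ is multiplication by $\xi_1\wedge\xi_2$, and $f_a$ replaces $\xi_a$
by $\xi_{a+1}$.
For an even subset $S$, the increasing product $\xi_S$ is the vector $v_\mu$
with $\mu=\omega_0-\sum_{a\in S}x_a$, and
$$
D(\mu)=\prod_{\substack{a<b\\a,b\in S}}\frac1{[x_b+x_a]}
\prod_{\substack{a<b\\a\notin S,\ b\in S}}\frac1{[x_b-x_a]}
=\prod_{\substack{a<b\\a,b\in S}}\frac{[x_b-x_a]}{[x_b+x_a]}
\prod_{b\in S}\rho_b ,
$$
where $\rho_b=\prod_{a<b}[x_b-x_a]^{-1}$.
The vector $gv_{\omega_0}$ has the form
$\exp(\sum_{a<b}X_{ab}\,\xi_a\wedge\xi_b)$, so its top coefficient is $\Pf X$.
Inserting (\ref{minuscule}) and cancelling $\rho_1\cdots\rho_{2n}$ gives
(\ref{okada}).

For (\ref{frobenius}), take the middle node of $A_{2n-1}$, with
$\alpha_a=u_{a+1}-u_a$.
The module is $\bigwedge^n\Comp^{2n}$, and
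$gv_{\omega_n}=\bigwedge_{a\le n}(\xi_a+\sum_{b>n}X_{ab}\xi_b)$.
By (\ref{minuscule}),
$$
X_{ab}=\frac{(-1)^{n-a}\,G(u_b-u_a)}
{[u_b-u_a]\prod_{a<a'\le n}[u_{a'}-u_a]\prod_{n<b'<b}[u_b-u_{b'}]},
\qquad
\det X=\frac{G\bigl(\sum_{b>n}u_b-\sum_{a\le n}u_a\bigr)}
{\prod_{a\le n<b}[u_b-u_a]} .
$$
This is (\ref{frobenius}) with $x_a=-u_a$ and $y_b=u_{n+b}$.

In type $E_7$ the place of the determinant and the Pfaffian is taken by
Cartan's cubic form in $27$ variables.
We number the simple roots as in Bourbaki, so that $\alpha_1,\dots,\alpha_6$
span $E_6$ and $\alpha_2,\dots,\alpha_5$ span $D_4$.
Let $E_6^+$ and $D_4^+$ be the corresponding sets of positive roots, and let
$\Psi$ be the set of the remaining $27$ positive roots of $E_7$.
Put
\begin{gather*}
\gamma_1=\alpha_7,\qquad
\gamma_2=\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+2\alpha_6+\alpha_7,\\
\gamma_3=2\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6+\alpha_7 .
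\end{gather*}

\begin{theorem}\label{thm:E7}
For complex variables $\alpha_1,\dots,\alpha_7$ and $z_1,\dots,z_4$, we have
\begin{multline}
\frac1{1152}\sum_{w\in W(E_6)}\sgn(w)\;
w\left(\prod_{\alpha\in D_4^+}[\alpha]\,
\prod_{k=1}^3\left(\frac1{[\gamma_k]}
\prod_{l=1}^4\frac{[z_l+\gamma_k]}{[z_l]}\right)\right)\\
=\frac{\prod_{\alpha\in E_6^+}[\alpha]}{\prod_{\beta\in\Psi}[\beta]}
\cdot\prod_{l=1}^4\frac{[z_l+\gamma_1+\gamma_2+\gamma_3]}{[z_l]} .
\label{E7}
\end{multline}
The sum consists of $45$ terms, each repeated $1152$ times.
\end{theorem}

\begin{demo}{Proof}
We use (\ref{minuscule}) with $p=7$ and $d=4$, and normalize the roots to have
squared length $2$.
The sum $\Gamma=\gamma_1+\gamma_2+\gamma_3$ is orthogonal to $E_6$ and has
inner product $2$ with each root of $\Psi$.
The lowest weight of the module is $\omega_7-\Gamma$.

Choose root vectors $f_\beta$ $(\beta\in\Psi)$ with
$f_\beta v_{\omega_7}=v_{\omega_7-\beta}$.
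They commute, and the unipotent group of type $E_6$ fixes $v_{\omega_7}$.
Therefore
$$
gv_{\omega_7}
=\exp\Bigl(\sum_{\beta\in\Psi}\Delta_{\omega_7-\beta}(g)f_\beta\Bigr)v_{\omega_7}.
$$
Inner products within $\Psi$ are nonnegative, and $\Gamma$ has squared length
$6$.
So three roots of $\Psi$ with sum $\Gamma$ are mutually orthogonal.
There are $45$ such triples $T$, corresponding to the tritangent planes of a
cubic surface, and $W(E_6)$ permutes them transitively \cite[\S9.1]{D}.
Thus there are constants $\epsilon_T$ with
$$
\Delta_{\omega_7-\Gamma}(g)
=\sum_T\epsilon_T\prod_{\gamma\in T}\Delta_{\omega_7-\gamma}(g).
$$

For $\gamma\in\Psi$ we have
$$
D(\omega_7-\gamma)^{-1}
=[\gamma]\prod_{\alpha\in E_6^+,\ (\alpha,\gamma)=1}[\alpha],
\qquad
D(\omega_7-\Gamma)^{-1}=\prod_{\beta\in\Psi}[\beta].
$$
The inner products of $\alpha\in E_6^+$ with the members of $T$ are either
$0,0,0$ or a permutation of $1,-1,0$.
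Hence the right side of (\ref{E7}) equals
$$
\sum_T\epsilon_TM_T,\qquad
M_T=\prod_{\alpha\in E_6^+,\ \alpha\perp T}[\alpha]\,
\prod_{\gamma\in T}\frac{G(\gamma)}{[\gamma]}.
$$

Multiply by $\prod_{\gamma\in T}[\gamma]$ and restrict to the subspace where the
three roots of $T$ vanish.
This kills $M_{T'}$ for $T'\ne T$, but not $M_T$.
So the $M_T$ are linearly independent.
The group $W(E_6)$ permutes them up to sign, and the right side of (\ref{E7})
is alternating.
Put $T_0=\{\gamma_1,\gamma_2,\gamma_3\}$; the roots of $E_6^+$ orthogonal to
$T_0$ are those of $D_4^+$.
It follows that
$w(\epsilon_{T_0}M_{T_0})=\sgn(w)\,\epsilon_{wT_0}M_{wT_0}$.
Since $|W(E_6)|=45\cdot1152$, it remains to show that $\epsilon_{T_0}=1$.

The restriction to $\gamma_1=\gamma_2=\gamma_3=0$ gives
\begin{equation}
\epsilon_{T_0}=\frac{\prod_{\alpha\in E_6^+\setminus D_4^+}[\alpha]}
{\prod_{\beta\in\Psi\setminus T_0}[\beta]}
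\label{sign}
\end{equation}
on that subspace.
Each $\beta\in\Psi\setminus T_0$ has inner product $1$ with exactly two roots
$\gamma_i,\gamma_j$, $i<j$, and is orthogonal to the third.
The root $\beta-\gamma_i$ is positive.
For $i=1$ this holds because $\gamma_1$ is the lowest root of $\Psi$.
For $i=2$ it holds because the coefficient of $\alpha_1$ is
$(\beta,\gamma_3)=1$ in $\beta$ and $0$ in $\gamma_2$.

Moreover, $\gamma_i$ is the only member of $T_0$ whose inner product with
$\beta-\gamma_i$ is $-1$.
So $\beta\mapsto\beta-\gamma_i$ is an injection of $\Psi\setminus T_0$ into
$E_6^+\setminus D_4^+$.
Both sets have $24$ elements, so it is a bijection.
On the subspace we have $[\beta]=[\beta-\gamma_i]$, and therefore (\ref{sign})
equals $1$.
\end{demo}

\end{document}
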